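# Biconformal flatness of Kähler metrics by averaging over U(n−1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganchev and Mihova found a curvature invariant of biconformal changes of Kähler metrics. They used it to identify the biconformally flat metrics with the metrics of quasi-constant holomorphic sectional curvature that satisfy $a+k^2>0$, and with the metrics that have a radial potential. We give a short proof of these results from the definitions. The invariant is the curvature tensor minus its $U(n-1)$-average, so its invariance follows from symmetry. The flat metric is then found in a one-parameter family of cones.

## 1. Statement and background

Let $(M,g,J)$ be a Kähler manifold of complex dimension $n\ge3$ with a unit vector field $\xi$. Put
$$\eta=g(\xi,\cdot),\qquad \tilde\eta=g(J\xi,\cdot),\qquad D=\ker\eta\cap\ker\tilde\eta .$$
Using $TM=D\oplus D^\perp$, write $X=X_D+X_\perp$ and $g=g_D+g_\perp$. The Kähler form $\Omega=g(J\cdot,\cdot)$ splits as $\Omega_D+\Omega_\perp$, with $\Omega_\perp=\eta\wedge\tilde\eta$. The letters $x,y$ always denote vectors or sections of $D$.

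The following definitions come from [GM1], whose equations we cite by their arXiv numbers. We call $D$ a **$B_0$-distribution** if

- **(B1)** $\ker\eta$ and $D^\perp$ are involutive;
- **(B2)** $d\tilde\eta=k\Omega$ on $D$, for a nowhere zero function $k$;
- **(B3)** $(\nabla_x\eta)y=(\nabla_{Jx}\eta)Jy$, and $\nabla_\xi\xi\in D^\perp$.

A **biconformal change** [GM1, (5.18)] is
$$g'=e^{2u}g_D+e^{2(u+v)}g_\perp,\qquad \xi'=e^{-u-v}\xi,$$
where
$$dv\wedge\eta=0,\qquad 2\,du=k(e^{2v}-1)\eta. \tag{1}$$
Primes always refer to the changed structure.

Our curvature convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,U)=g(R(X,Y)Z,U)$. A tensor $T$ with the symmetries of a Kähler curvature tensor is determined by the quartic form $T[X]=T(X,JX,JX,X)$ [KN, Ch. IX, Prop. 7.1]. Let $\pi,\Phi,\Psi$ be the Kähler curvature tensors with
$$\pi[X]=|X|^4,\qquad \Phi[X]=|X|^2|X_\perp|^2,\qquad \Psi[X]=|X_\perp|^4 .$$
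They are written out in [GM1, (2.4)–(2.6)]. For an orthonormal basis $(e_i)$ of $D$, consider the three traces
$$\sum_{i,j}T(e_i,e_j,e_j,e_i),\qquad \sum_iT(e_i,\xi,\xi,e_i),\qquad T[\xi]. \tag{2}$$
For $T=a\pi+b\Phi+c\Psi$ they equal $n(n-1)a$, $\frac{n-1}{4}(2a+b)$ and $a+b+c$. The functions $a,b,c$ on $M$ are defined by requiring these to equal the corresponding traces of $R$ [GM1, (2.22)–(2.24)]. Finally, set
$$QC(R)=R-a\pi-b\Phi-c\Psi,$$
regarded as a tensor of type $(1,3)$.

**Theorem 1 (invariance).** *Let $D$ be a $B_0$-distribution and $g'$ a biconformal change of $g$. Then $g'$ is Kähler, $D$ is a $B_0$-distribution for $g'$, and*
$$QC(R')=QC(R),\qquad k'=e^{v-u}k,\qquad e^{2u}(a'+k'^2)=a+k^2 .$$

**Theorem 2 (classification).** *For a $B_0$-distribution $D$, the following are equivalent.*

*(i) $QC(R)=0$ and $a+k^2>0$.*

*(ii) Near each point, some biconformal change of $g$ is flat.*

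*(iii) Near each point there are holomorphic coordinates $z\in\mathbb C^n\setminus\{0\}$ in which $\xi$ is radial and $\Omega=i\partial\bar\partial f(|z|^2)$.*

*Moreover, for every Kähler metric $i\partial\bar\partial f(|z|^2)$ on an open subset of $\mathbb C^n\setminus\{0\}$, the unit radial field defines a $B_0$-distribution, so (i) and (ii) hold.*

### Previous proofs

These results are due to Ganchev and Mihova. They comprise the three theorems of [GM1, §5].

The original proof computes $R(X,Y)\xi$, the full change of connection and the full change of curvature. It then transforms four auxiliary tensors and verifies four coefficient identities. The flatness criterion also uses the componentwise analysis of the second Bianchi identity in [GM1, §3]. The same method treats the case $a+k^2<0$ in [GM2].

Later work offers a second route, through normal forms. These are warped products over Sasakian space forms in [GM3] and circle-bundle metrics in [J]; see also [DM, CN] for the underlying Calabi ansatz. That route requires a local structure theorem, a curvature calculation by the Gauss or O'Neill equations, and the classification of space forms.

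### What is new

The contribution here is the proof, which rests on three observations.

1. $QC(R)$ is $R$ minus its $U(n-1)$-average. Its invariance therefore follows without calculating any component of $R'-R$.
2. One formula for closed 2-forms gives the structure equations, describes the biconformal changes, and replaces the Bianchi analysis.
3. Passing to a cone removes all curvature involving $D^\perp$ and supplies the radial coordinates.

Only one component of $R'-R$ is ever calculated, in order to track $a+k^2$. We use no lemma of [GM1] and no normal form. Besides the polarization fact above, we need two textbook facts: the Ricci form of a Kähler metric is closed, and a flat Kähler manifold is locally $\mathbb C^n$.

All arguments are local, on small connected neighbourhoods.

## 2. Closed forms

**Lemma 3.** *Let $D$ be a $B_0$-distribution. Then locally $\eta=ds$, the function $k$ depends only on $s$, and*
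$$\nabla_X\xi=\tfrac k2X_D+q\,\tilde\eta(X)J\xi,\qquad q=k+\dot k/k, \tag{3}$$
*where the dot denotes $d/ds$. For functions $\alpha,\beta$, the form $\alpha\Omega_D+\beta\Omega_\perp$ is closed if and only if*
$$d\alpha=k(\beta-\alpha)\eta, \tag{4}$$
*and in that case $\alpha$ and $\beta$ depend only on $s$.*

*Proof.* By (B1) and (B3), both $\nabla_\xi\xi$ and $\nabla_{J\xi}\xi=J\nabla_\xi\xi-[\xi,J\xi]$ lie in $D^\perp$. The form $h(X,Y)=g(\nabla_X\xi,Y)$ satisfies $h(\cdot,\xi)=0$. By (B1) it is symmetric on $\ker\eta$, so $h(x,J\xi)=h(J\xi,x)=0$. On $D$ it is also $J$-invariant, so (B2) reads $2h(Jx,y)=k\,g(Jx,y)$. Hence, for some functions $p,q$,
$$\nabla_X\xi=\tfrac k2X_D+\bigl(p\,\eta(X)+q\,\tilde\eta(X)\bigr)J\xi .$$
Skew-symmetrizing $\nabla\eta$ and $\nabla\tilde\eta$ gives
$$d\eta=p\,\Omega_\perp,\qquad d\tilde\eta=k\,\Omega_D+q\,\Omega_\perp. \tag{5}$$
Thus $d\Omega_D=-d\Omega_\perp=k\,\eta\wedge\Omega_D$, and
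$$d(\alpha\Omega_D+\beta\Omega_\perp)=\bigl(d\alpha-k(\beta-\alpha)\eta\bigr)\wedge\Omega_D+d\beta\wedge\Omega_\perp. \tag{6}$$
Each component of the first term has at least two arguments in $D$, and each component of the second has only one. So if the sum vanishes, both terms do. Since $\Omega_D$ has rank at least $4$, wedging with it is injective on 1-forms. Therefore closedness implies (4).

Apply this to the two closed forms in (5). The first gives $p=0$, so locally $\eta=ds$. The second gives $dk=k(q-k)\,ds$. This proves (3).

Finally, if (4) holds, then $\alpha$ and $\beta=\alpha+\dot\alpha/k$ depend only on $s$, and (6) vanishes. ∎

For $\alpha=e^{2u}$ and $\beta=e^{2(u+v)}$, condition (4) is equivalent to (1). This gives:

**Corollary 4.** *The biconformal changes of $g$ are exactly the Kähler metrics of the form $\alpha g_D+\beta g_\perp$.*

## 3. Proof of Theorem 1

At a point of $M$, let $G\cong U(n-1)$ be the unitary group of $D$, acting trivially on $D^\perp$. Write $\langle T\rangle$ for the average of a tensor $T$ over $G$. Note that **$G$ is the same group for $g$ and for $g'$**. It preserves both metrics, so averaging commutes with raising and lowering indices by either one.

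**Lemma 5.** *We have $\langle R\rangle=a\pi+b\Phi+c\Psi$. Hence $QC(R)=R-\langle R\rangle$, and $a$ is the mean of $R[x]$ over the unit sphere of $D$.*

*Proof.* The average $T=\langle R\rangle$ is a Kähler curvature tensor. The value $T[X]$ is unchanged by $G$ and by multiplying $X$ by a unit complex number. So, for a fixed unit vector $x\in D$,
$$T[X]=T[rx+t\xi],\qquad r=|X_D|,\quad t=|X_\perp|.$$
The right side is a homogeneous quartic polynomial in $(r,t)$ that is even in $r$. It is therefore a combination of $(r^2+t^2)^2$, $(r^2+t^2)t^2$ and $t^4$. Thus $T$ is a combination of $\pi,\Phi,\Psi$. Averaging preserves the traces (2), so the coefficients are $a,b,c$. ∎

### The tensor invariant

Let $\mathcal A$ be the family of tensor fields generated by $g$, $g^{-1}$, $J$, $\xi$ and all smooth functions of $s$, using sums, tensor products, contractions and permutations of arguments. It has two properties.

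- Every member of $\mathcal A$ is $G$-invariant at every point, because the generators are.
- $\mathcal A$ is closed under $\nabla$. This follows from the Leibniz rule, $\nabla g=\nabla J=0$, $ds=\eta$ and (3).

Both $g'$ and its inverse lie in $\mathcal A$. Put $S(X,Y)=\nabla'_XY-\nabla_XY$. For any two metrics one has
$$2g'(S(X,Y),Z)=(\nabla_Xg')(Y,Z)+(\nabla_Yg')(X,Z)-(\nabla_Zg')(X,Y),$$
$$(R'-R)(X,Y)Z=(\nabla_XS)(Y,Z)-(\nabla_YS)(X,Z)+S(X,S(Y,Z))-S(Y,S(X,Z)).$$
So $S$ and $R'-R$ lie in $\mathcal A$. In particular $R'-R$ equals its own average, which says that
$$R'-\langle R'\rangle=R-\langle R\rangle .$$
The metric $g'$ is Kähler by Corollary 4. Lemma 5 now gives $QC(R')=QC(R)$.

### The $B_0$ conditions

Condition (B1) is unchanged. Since $\tilde\eta'=e^{u+v}\tilde\eta$, condition (B2) holds with $k'=e^{v-u}k$.

Let $\gamma\in G$ be the element that acts as $J$ on $D$. The tensor $\nabla'\xi'$ lies in $\mathcal A$, so it is $\gamma$-invariant. This gives the first part of (B3). It also shows that $\nabla'_{\xi'}\xi'$ is fixed by $\gamma$, and hence lies in $D^\perp$.

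### The scalar invariant

Both connections are torsion-free and preserve $J$, so $S$ is symmetric and complex bilinear. Therefore $\gamma S(x,y)=S(Jx,Jy)=-S(x,y)$. As $-1$ is not an eigenvalue of $\gamma$, we get $S(x,y)=0$. Formula (3) for the two metrics gives
$$S(x,\xi)=\lambda x,\qquad \lambda=\tfrac12(e^{u+v}k'-k)=\tfrac k2(e^{2v}-1).$$

Let $x$ be a $g$-unit section of $D$, and put $y=Jx$. By (3),
$$(\nabla_yy)_\perp=-\tfrac k2\xi,\qquad(\nabla_xy)_\perp=-\tfrac k2J\xi,\qquad[x,y]_\perp=-kJ\xi .$$
Since $S$ vanishes on $D\times D$ and $S(y,J\xi)=-\lambda x$, the definition of curvature gives
$$(R'-R)(x,y)y=S(x,\nabla_yy)-S(y,\nabla_xy)-S(y,[x,y])=-2k\lambda x .$$
Thus the $g'$-unit vector $e^{-u}x$ satisfies $e^{2u}R'[e^{-u}x]=R[x]-2k\lambda$. Averaging over $x$ yields
$$e^{2u}a'=a-k^2(e^{2v}-1)=a+k^2-e^{2u}k'^2 .$$
This proves Theorem 1. ∎

## 4. Proof of Theorem 2

**(ii) ⇒ (i).** If $R'=0$, Theorem 1 gives $QC(R)=0$ and $a+k^2=e^{2u}k'^2>0$.

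**(i) ⇒ (iii).** Choose $m(s)>0$ with $\dot m=km$, and put $H=m(a+k^2)>0$. For a constant $C>0$, let $g'$ be the biconformal change with
$$e^{2v}=\frac{C}{mk^2},$$
where $u$ is obtained by integrating (1). Put $m'=e^{2u}m$. By (1) and Theorem 1,
$$dm'=k'm'\eta',\qquad m'k'^2=C,\qquad m'a'=H-C. \tag{7}$$

*Each such $g'$ is a cone.* The first two equations of (7) give $dk'=-\frac12k'^2\eta'$. Hence $q'=k'/2$ and $d(2/k')=\eta'$. By (3), the field $E=(2/k')\xi'$ satisfies
$$\nabla'_XE=X\quad\text{for all }X. \tag{8}$$
It follows that $R'(X,Y)E=0$. By the Kähler symmetries, $R'$ vanishes whenever one of its arguments lies in $D^\perp$.

*One of these cones is flat.* Since $QC(R')=QC(R)=0$, we have $R'=a'\pi'$ on $D$. The Ricci form of $g'$ is therefore $\frac n2a'\,\Omega'_D$. It is closed, so (4) gives $da'=-k'a'\eta'$. By (7),
$$dH=d(m'a')=0 .$$
Thus $H$, which was defined independently of $C$, is a positive constant. We may now choose $C=H$. Then $a'=0$ by (7), and so $R'=0$.

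*The coordinates.* Take holomorphic coordinates $z$ in which this $g'$ is Euclidean. By (8), $E$ differs from the position field by a constant vector. After a translation it is the position field. So $z\neq0$, the field $\xi$ is radial, and $\eta=ds$ is proportional to $d|z|^2$. Every function of $s$ is therefore locally a function of $|z|^2$.

Choose $F(s)$ with $\dot F=2/k$. By (5) and (3),
$$i\partial\bar\partial F=-\tfrac12\,d(dF\circ J)=d(\tilde\eta/k)=\Omega_D+\Bigl(\frac qk-\frac{\dot k}{k^2}\Bigr)\Omega_\perp=\Omega .$$
Writing $F=f(|z|^2)$ gives (iii).

**(iii) ⇒ (ii), and the last assertion.** For the Euclidean metric $g_0$, the field $\xi_0=\pm z/|z|$ has derivative $X\mapsto\pm(X-\eta_0(X)\xi_0)/|z|$. It therefore satisfies (B1)–(B3), with $k_0=\pm2/|z|$. Putting $t=|z|^2$, the metric with Kähler form $i\partial\bar\partial f(t)$ is
$$g=2f_t\,(g_0)_D+2(f_t+tf_{tt})\,(g_0)_\perp .$$
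By Corollary 4, $g$ is a biconformal change of $g_0$. By Theorem 1, $D$ is a $B_0$-distribution for $g$. Applying Corollary 4 to $g$ now shows that the flat metric $g_0$ is a biconformal change of $g$. ∎

## 5. Remarks

**Quasi-constant holomorphic sectional curvature.** This means that, for unit $X$, the value $R[X]$ depends only on the point and on $|X_\perp|$. Equivalently, $R$ is $G$-invariant, which by Lemma 5 means $QC(R)=0$. That lemma is pointwise linear algebra and holds for all $n\ge2$, so it also recovers the curvature characterization of [GM1, §2].

**The flattening change.** With $C=H$ we have $e^{2v}=(a+k^2)/k^2$ and $2\,du=(a/k)\eta$, as in [GM1, (5.37)–(5.38)]. Both right-hand sides are globally defined. So the flat metric exists on all of $M$ when $M$ is simply connected.

**Conventions.** Formula (4.16) of [GM1] also asks that $dv\ne0$. Formula (5.18), which its theorems use, drops this requirement. It must be dropped, since $v=0$ is forced when both $g$ and $g'$ are flat. The compatibility of the distribution with the coordinates in (iii) is implicit in [GM1] and explicit in the introduction of [GM2].

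**Credit for ingredients.** Formula (3) and its derivation by exterior differentiation are from [GM1, (5.4)–(5.9)]; Lemma 3 condenses that derivation. Deducing constancy from the closedness of the Ricci form is the classical Schur argument. Varying $C$ is the cone version of Tanno's $D$-homothetic deformation [T].

## References

[CN] S. G. Chiossi and P.-A. Nagy, *Complex homothetic foliations on Kähler manifolds*, arXiv:1008.4954.

[DM] A. Derdziński and G. Maschler, *Local classification of conformally-Einstein Kähler metrics in higher dimensions*, Proc. London Math. Soc. (3) 87 (2003), 779–819.

[GM1] G. Ganchev and V. Mihova, *Kähler manifolds of quasi-constant holomorphic sectional curvatures*, Cent. Eur. J. Math. 6 (2008), 43–75; arXiv:math/0505671.

[GM2] G. Ganchev and V. Mihova, *Kähler metrics generated by functions of the time-like distance in the flat Kähler–Lorentz space*, J. Geom. Phys. 57 (2007), 617–640; arXiv:math/0510468.

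[GM3] G. Ganchev and V. Mihova, *Warped product Kähler manifolds and Bochner–Kähler metrics*, J. Geom. Phys. 58 (2008), 803–824; arXiv:math/0605082.

[J] W. Jelonek, *Kähler manifolds with quasi-constant holomorphic curvature*, arXiv:0806.4708.

[KN] S. Kobayashi and K. Nomizu, *Foundations of Differential Geometry*, Vol. II, Interscience, 1969.

[T] S. Tanno, *The topology of contact Riemannian manifolds*, Illinois J. Math. 12 (1968), 700–717.
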